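\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\GG{\mathbb G}
\newcommand\PP{\mathbb P}
\newcommand\Ade{\mathbb A}
\newcommand\GF{\GG(F)}
\newcommand\Kf{K_{\mathrm f}}
\newcommand\calP{\mathcal P}
\newcommand\calO{\mathcal O}
\newcommand\SL{\mathrm{SL}}
\newcommand\bs{\backslash}
\newcommand\dvol{\mathrm{dvol}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Arithmetic QUE by recurrence at one place]{Arithmetic quantum unique ergodicity for products of hyperbolic $2$- and $3$-spaces, by recurrence at one place}
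\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shem-Tov and Silberman that Hecke--Maass forms equidistribute on congruence quotients of $(\HH^{(2)})^r\times(\HH^{(3)})^s$. The main step is to show that a limit measure does not charge totally geodesic surfaces. We deduce this from Hecke recurrence at one split place and the fact that two circles meet in at most two points. This replaces the induction over subvarieties, the classification of their stabilizers, and the amplifiers adapted to them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of result}
Let $r+s\ge1$, let $\Gamma$ be a congruence lattice in
$$G=\SL_2(\R)^r\times\SL_2(\CC)^s,$$
and let $\dvol$ be the Riemannian probability measure on $Y=\Gamma\bs\big((\HH^{(2)})^r\times(\HH^{(3)})^s\big)$. The quotient need not be compact. Congruence lattices and Hecke operators are defined in Section~\ref{sec:notation}. We give a new proof of the following theorem \cite[Thm.~1]{STS}.

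\begin{thm}\label{thm:main1}
Let $\psi_j\in L^2(Y)$ be unit vectors, each an eigenfunction of the invariant differential operators and of the Hecke operators, with Laplace eigenvalues tending to infinity. Then $\abs{\psi_j}^2\dvol\to\dvol$ in the weak-$*$ topology.
\end{thm}

The difficulty comes from the complex factors. Write $G=G_1\times G'$ with $G_1=\SL_2(\CC)$. Put $H=\SL_2(\R)\times G'$ and $M=\{\diag(e^{i\theta},e^{-i\theta})\}\subset G_1$.

\begin{thm}\label{thm:main2}
Let $\phi_j$ be Hecke eigenfunctions of norm one on $X=\Gamma\bs G$, and suppose that $\abs{\phi_j}^2dx\to\mu$ weak-$*$. Then $\mu(\Gamma gHM)=0$ for every $g\in G$.
\end{thm}

This is \cite[Thm.~2]{STS}, without its assumption that the first coordinate of $g$ has algebraic entries.

\subsection{Context: arithmetic QUE}
Rudnick and Sarnak \cite{RS} posed the quantum unique ergodicity (QUE) conjecture, and used Hecke operators to exclude concentration on closed geodesics. Lindenstrauss \cite{L06} proved Theorem~\ref{thm:main1} for compact surfaces by combining a measure classification with the entropy bound of Bourgain--Lindenstrauss \cite{BL}. Soundararajan \cite{So} completed the non-compact case by showing that no mass escapes, and Zaman \cite{Za} extended his argument to number fields. Silberman and Venkatesh \cite{SV1,SV2} constructed the microlocal lift and proved entropy bounds for more general groups.

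For $\SL_2(\CC)$ the measure classification is due to Einsiedler and Lindenstrauss \cite{EL}. It allows components carried by the sets $\Gamma gHM$. Shem-Tov and Silberman \cite{STS} eliminated these by an induction over the real subvarieties of $gHM$. They bound the stabilizer of each subvariety, and then build an amplifier from primes that split in a field depending on that stabilizer. Their method has since been applied in dimension four \cite{STS4,dFST}. We know of no other earlier proof of Theorem~\ref{thm:main1} for $s>0$.

\subsection{Discussion}
We keep Lindenstrauss's strategy, which here has four steps.
\begin{enumerate}
\item A limit of the measures $\abs{\psi_j}^2\dvol$ lifts to a probability measure $\mu$ on $X$ that is invariant under the diagonal flow of one factor.
\item The measure $\mu$ is recurrent under the Hecke correspondence at a finite place $v$, and thin tubes around orbits of the centralizer of the flow have small mass.
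\item By \cite{EL}, the measure $\mu$ is uniform unless it charges one of countably many sets $\Gamma gHM$.
\item These sets are null.
\end{enumerate}
Our observation is that \emph{step (4) follows from step (2)}, provided $v$ lies over a rational prime that splits completely in the field of definition. Step (2) is needed in any case, to verify the hypotheses of \cite{EL}. The deduction occupies the two short Sections~\ref{sec:stab} and~\ref{sec:proof}, which replace Sections 2.2, 4, 5 and~6 of \cite{STS}. It uses no algebraic geometry and no further amplifier, and one place $v$ serves for all $g$.

Two ideas in this deduction come from \cite{STS}. One is to separate the translates of $gHM$ that coincide with it from those that meet it in a smaller set. The other is that a real subgroup can be avoided by using only one of the places above a split prime.

The results in steps (1) and (2) are known, and we credit them where they appear. We include their proofs, so that apart from textbook material the only result assumed is the theorem of \cite{EL}, which is also an input to \cite{STS}.

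\subsection{Sketch of the proof of Theorem \ref{thm:main2}}
Take $\Gamma=\SL_2(\Z[i])$ and $g=1$. Then $HM$ is the set of frames whose geodesic has both endpoints on the circle $C=\R\cup\{\infty\}$. Suppose it has positive measure. By recurrence, some $\gamma\in\SL_2(\Z[i,\frac1{2+i}])$ outside $\Gamma$ maps a part of $HM$ of positive measure into $HM$.

If $\gamma C\ne C$, this part lies over a single geodesic, because two circles share at most two points. The bound for tubes excludes that. If $\gamma C=C$, then $\gamma$ or $i\gamma$ is a real matrix. But $\Z[i,\frac1{2+i}]\cap\R=\Z$, so $\gamma\in\Gamma$, a contradiction.

\subsection{Organization of the paper}
Section~\ref{sec:notation} fixes notation and proves recurrence. Section~\ref{sec:homog} bounds the mass of tubes and reduces Theorem~\ref{thm:main1} to Theorem~\ref{thm:main2}, which is proved in Sections~\ref{sec:stab} and~\ref{sec:proof}. The appendix proves three known facts that \cite{STS} quotes: the microlocal lift, the passage from tubes to entropy, and non-escape of mass. A reader willing to quote them too can omit it.

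\section{Notations and background}\label{sec:notation}

\subsection{Quaternion algebras and adelic quotients}
We refer to \cite{PR} for strong approximation and reduction theory. Let $F$ be a number field of degree $d$, let $D$ be a quaternion algebra over $F$, and let $\GG$ be its group of elements of reduced norm one. From now on $G=\prod_{v\mid\infty}\GG(F_v)$. This is the group of the introduction times some copies of $\mathrm{SU}(2)$.

For a compact open subgroup $\Kf$ of $\GG(\Ade_{\mathrm f})$ put $\Gamma=\GF\cap\Kf$. As in \cite{STS}, a congruence lattice is one that contains the image of such a $\Gamma$ with finite index. Pulling functions back, it suffices to treat $X=\Gamma\bs G$ and $Y=X/K$, where $K<G$ is maximal compact, and we are free to shrink $\Kf$. So we fix an $\calO_F$-order $R\subset D$, with $R=M_2(\calO_F)$ if $D=M_2(F)$, and assume that $\Kf=\prod_vK_v$ with $K_v\subset R_v$.

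Fix a non-compact factor $G_1$ and write $G=G_1\times G'$. The first coordinate of $g$ is $g_1$. The corresponding place gives inclusions $F\subset\CC$ and $D\subset D\otimes_F\CC=M_2(\CC)$. Let $A$ and $M$ be the groups of diagonal matrices in $G_1$ whose entries are positive and of modulus one, respectively. By strong approximation, $\Gamma$ projects densely to $G'$ and $X=\GF\bs\GG(\Ade)/\Kf$.

For a finite place $v$ let $G_v=\GG(F_v)$, let $q_v$ be the size of the residue field, and put
$$\Gamma_v=\{\gamma\in\GF:\gamma\in K_w\text{ for all finite }w\ne v\}.$$
This group is discrete in $G\times G_v$.

Let $\calP$ be the set of places $v$ which lie over a rational prime that splits completely in $F$, and at which $R_v\simeq M_2(\calO_v)$ with $K_v$ corresponding to $\SL_2(\calO_v)$. Put $\calP(Q)=\{v\in\calP:Q\le q_v\le2Q\}$. By Chebotarev's theorem $\#\calP(Q)\asymp Q/\log Q$ for large $Q$. Any subset of $\calP$ with this growth would serve equally well.

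\subsection{Circles}\label{sec:circles}
Suppose $G_1=\SL_2(\CC)$. A \emph{circle} is a set $C=c\,\PP^1(\R)\subset\PP^1(\CC)$ with $c\in G_1$. Put
$$W_C=cM_2(\R)c^{-1},\qquad H_C=c\,\SL_2(\R)c^{-1},\qquad Z_C=\{g\in G:g_10,\,g_1\infty\in C\}.$$
A M\"obius map preserving $\PP^1(\R)$ is given by a real matrix of determinant $\pm1$. Hence the stabilizer of $C$ in $G_1$ lies in $W_C\cup iW_C$ and has identity component $H_C$. The only closed orbit of $H_C$ in $\PP^1(\CC)$ is $C$, so $C$, $H_C$ and $W_C$ determine one another.

The stabilizer of the pair $(0,\infty)$ is $AM$, and $\SL_2(\R)$ is transitive on pairs of distinct points of $\PP^1(\R)$. Therefore
\begin{equation}\label{eq:ZC}
gHM=Z_C\qquad\text{for }C=g_1\PP^1(\R).
\end{equation}

\subsection{Hecke operators}
Give $X$ and $\Kf$ volume one. A compactly supported bi-$\Kf$-invariant function $\tau$ on $\GG(\Ade_{\mathrm f})$ acts on $L^2(X)$ by
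$$\tau\phi(g)=\sum_{\gamma\in\Gamma\bs\GF}\tau(\gamma)\phi(\gamma g).$$
These operators commute with $G$, and they compose by convolution.

For $v\in\calP$, $q=q_v$ and $k\ge1$, let $T_{v,k}$ be the characteristic function of the double coset of $\diag(q^k,q^{-k})\in G_v$. It is the self-adjoint operator that sums over the sphere of radius $2k$ in the $(q+1)$-regular tree of $G_v$. As a function it has $\norm{T_{v,k}}_2^2=(1+1/q)q^{2k}$.

A \emph{Hecke eigenfunction} will mean a unit vector $\phi\in L^2(X)$ that is an eigenvector of all the $T_{v,k}$. A \emph{Hecke limit} is a weak-$*$ limit of measures $\abs{\phi_j}^2dx$, where the $\phi_j$ are Hecke eigenfunctions. We use one letter for a measure on $X$ and for its $\Gamma$-invariant lift to $G$. If $B\subset G$ is open, any upper bound for $\int_B\abs\phi^2$ that holds for all Hecke eigenfunctions also bounds $\mu(B)$ for all Hecke limits $\mu$.

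The next two lemmas are forms of the usual amplification method; compare \cite{IS,BL,SV2,STS4}.

\begin{lem}\label{lem:large}
Let $\phi$ be a Hecke eigenfunction, $v\in\calP$ and $k\ge1$. One of the four operators $\pm T_{v,l}/\norm{T_{v,l}}_2$, $l\in\{k,2k\}$, has eigenvalue at least $1/3$ on $\phi$. We denote it by $\tau_{v,k}$.
\end{lem}

\begin{proof}
Write $T_{v,n}\phi=q^n\ell_n\phi$ for $n\ge1$, and put $\ell_0=1+1/q$. Counting paths in the tree gives
$$T_{v,1}T_{v,n}=T_{v,n+1}+(q-1)T_{v,n}+q^2T_{v,n-1}\qquad(n\ge1),$$
where $T_{v,0}$ stands for the scalar $\ell_0$. Thus $\ell_{n+1}+\ell_{n-1}=t\ell_n$ with $t=\ell_1-1+1/q\in\R$.

If $t=2\cos\theta$ with $\theta$ real, this recursion gives $\ell_{2k}+\ell_0=2\cos(k\theta)\ell_k$. If $\abs t>2$, then $\abs{\ell_1}\ge\ell_0$, and $\abs{\ell_n}$ is non-decreasing by induction. In both cases $\max(\abs{\ell_k},\abs{\ell_{2k}})\ge\ell_0/3$. The eigenvalues in question are $\pm\ell_l/\sqrt{\ell_0}$.
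\end{proof}

\begin{lem}\label{lem:amp}
Let $\tau$ be a real linear combination of the $T_{v,k}$, with eigenvalue $\Lambda$ on a Hecke eigenfunction $\phi$. For every bounded open $B\subset G$,
$$\Lambda^2\int_B\abs\phi^2\le\sum_{\gamma\in\GF\cap BB^{-1}}\abs{(\tau*\tau)(\gamma)}.$$
\end{lem}

\begin{proof}
Put $f=1_B\phi$, $m=\int_B\abs\phi^2$ and $\Phi(g)=\sum_{\gamma\in\Gamma}f(\gamma g)$. Unfolding gives $\langle\tau\Phi,\phi\rangle=\Lambda\langle\Phi,\phi\rangle=\Lambda m$. Hence
$$\Lambda^2m^2\le\norm{\tau\Phi}^2=\sum_{\gamma\in\GF}(\tau*\tau)(\gamma)\int_Gf(\gamma g)\overline{f(g)}\,dg.$$
Each integral has modulus at most $m$, and it vanishes unless $\gamma\in BB^{-1}$.
\end{proof}

\subsection{Recurrence}
We use Lindenstrauss's Hecke recurrence \cite[Thm.~8.1]{L06} in the following form.

\begin{prop}\label{prop:rec}
Let $\mu$ be a Hecke limit, $v\in\calP$, and $E\subset G$ a Borel set. If $\Gamma_v\cap EE^{-1}$ is bounded in $G_v$, then $\mu(E)=0$.
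\end{prop}

\begin{proof}
We may assume that $E$ is compact. Then $c=\#(\Gamma_v\cap EE^{-1})$ is finite, since $\Gamma_v$ is discrete in $G\times G_v$.

Fix $n$. For a Hecke eigenfunction $\phi$ take $\tau=\tau_{v,1}+\tau_{v,3}+\dots+\tau_{v,2n-1}$. Then $\Lambda\ge n/3$. The summands have disjoint supports, so $\abs{\tau*\tau}\le\norm\tau_2^2=n$.

The rational points of the support of $\tau*\tau$ lie in a subset of $\Gamma_v$ that is bounded in $G_v$ and independent of $\phi$. This subset is locally finite in $G$. So if $B$ is a small enough open neighbourhood of $E$, its elements in $BB^{-1}$ all lie in $EE^{-1}$. Lemma~\ref{lem:amp} gives $\mu(E)\le\mu(B)\le9c/n$. Now let $n\to\infty$.
\end{proof}

\section{Homogeneity}\label{sec:homog}

Let $\psi_j$ be as in Theorem~\ref{thm:main1}. It suffices to identify every subsequential limit, so assume that $\abs{\psi_j}^2\dvol\to\bar\mu$. After passing to a further subsequence, the eigenvalues of the Laplacian of one factor tend to infinity. Take that factor as $G_1$. The following two facts are proved in the appendix.

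\begin{prop}[Microlocal lift; see \cite{L01,SV1}]\label{prop:lift}
There is an $A$-invariant Hecke limit $\mu$ on $X$ that projects to $\bar\mu$.
\end{prop}

\begin{prop}[Non-escape of mass; see \cite{So,Za}]\label{prop:escape}
The measure $\bar\mu$ has total mass one.
\end{prop}

It remains to show that $\mu$ is $G$-invariant.

\subsection{Positive entropy}
Fix a bounded open set $\Omega\subset G$. Let $\Omega_\epsilon$ be the set of $b\in\Omega$ for which both off-diagonal entries of $b_1$ have modulus less than $\epsilon$. In this subsection the implied constants, and the meaning of ``small'', depend only on $\Omega$ and on the data fixed in Section~\ref{sec:notation}.

\subsubsection{Diophantine lemma}
The use of commutators below is from \cite{BL}. It was noted in \cite{STS} that smallness at one infinite place is enough.

\begin{lem}\label{lem:dioph}
Let $\epsilon$ be small, $Q=\epsilon^{-1/(9d)}$, $g\in\Omega$ and $B=g\Omega_\epsilon$. Let $v,w\in\calP(Q)$, possibly equal. Let $\Delta$ be the set of $\gamma\in\GF\cap BB^{-1}$ such that $(q_vq_w)^2\gamma\in R$ and $\gamma\in K_u$ for all finite $u\ne v,w$. Then $\#\Delta\ll1$.
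\end{lem}

\begin{proof}
Suppose that $x\in D$ is non-zero and is $O(1)$ at every infinite place, and that $nx\in R$ for a positive integer $n$. Then its norm in $M_2(\CC)$ satisfies
\begin{equation}\label{eq:liouville}
\norm x\gg n^{-d}.
\end{equation}
Indeed, in a fixed $F$-basis of $D$ whose $\calO_F$-span contains $R$, some coordinate of $nx$ is a non-zero algebraic integer, and the product of its $d$ conjugates has modulus at least $1$.

For $\gamma\in\Delta$, the matrix $g_1^{-1}\gamma g_1$ is within $O(\epsilon)$ of a bounded diagonal matrix. So for $\gamma,\gamma'\in\Delta$ the element $x=\gamma\gamma'-\gamma'\gamma$ has $\norm x\ll\epsilon$. It has a denominator $n\ll Q^8$, for which $n^{-d}\gg\epsilon^{8/9}$. Hence $x=0$ by \eqref{eq:liouville}.

Next suppose that $\gamma\in\Delta$ has trace $\pm2$, and put $x=\gamma\mp1$. Since $x^2=0$, the diagonal entries of $g_1^{-1}xg_1$ are $O(\epsilon^{1/2})$, and so $\norm x\ll\epsilon^{1/2}$. This time $n\ll Q^4$ and $n^{-d}\gg\epsilon^{4/9}$, so again $x=0$.

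Thus either $\Delta\subset\{\pm1\}$, or $\Delta$ lies in the centralizer $F[\gamma_0]$ of an element $\gamma_0$ with distinct eigenvalues. In the second case, in an eigenbasis of $\gamma_0$ each $\gamma\in\Delta$ becomes $\diag(\chi(\gamma),\chi(\gamma)^{-1})$, where $\chi(\gamma)$ lies in a fixed field $F'$ with $[F':F]\le2$.

The numbers $\chi(\gamma)^{\pm1}$ are the roots of $z^2-\Tr(\gamma)z+1$. They are therefore $O(1)$ at the infinite places, and units at the finite places not above $v$ or $w$. At the remaining places, of which there are at most four, their valuations lie in $[-8,8]$. So the fractional ideal $(\chi(\gamma))$ takes $O(1)$ values. If $\gamma$ and $\gamma'$ give the same ideal, then $\chi(\gamma)/\chi(\gamma')$ is an algebraic integer of degree at most $2d$ with all conjugates $O(1)$. There are only $O(1)$ such integers.
\end{proof}

\subsubsection{Bounds on the mass of tubes}

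\begin{prop}\label{prop:tube}
Put $\delta=1/(10d)$. Every Hecke limit $\mu$ satisfies $\mu(g\Omega_\epsilon)\ll\epsilon^\delta$ for $g\in\Omega$ and small $\epsilon$. In particular
\begin{equation}\label{eq:torus}
\mu(gAMG')=0\qquad\text{for all }g\in G.
\end{equation}
\end{prop}

\begin{proof}
Take $Q$ as in Lemma~\ref{lem:dioph} and put $N=\#\calP(Q)$. For a Hecke eigenfunction $\phi$ let $\tau=\sum_{v\in\calP(Q)}\tau_{v,1}$, so that $\Lambda\ge N/3$. The function $\abs{\tau_{v,1}*\tau_{w,1}}$ is at most $1$ if $v=w$, and at most $Q^{-2}$ otherwise. By Lemma~\ref{lem:dioph} its support contains $O(1)$ elements of $\GF\cap BB^{-1}$, where $B=g\Omega_\epsilon$. Lemma~\ref{lem:amp} now gives
$$\int_B\abs\phi^2\ll\frac{N+N^2Q^{-2}}{N^2}\ll\frac{\log Q}Q\ll\epsilon^\delta.$$
For \eqref{eq:torus}, let $\epsilon\to0$ and then let $\Omega$ exhaust $G$.
\end{proof}

The standard deduction of the next statement is recalled in Section~\ref{app:entropy}.

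\begin{cor}\label{cor:entropy}
Almost every ergodic component of an $A$-invariant Hecke limit has positive entropy.
\end{cor}

\subsection{Measure rigidity}
Fix $v\in\calP$. Put $G_2=G'\times G_v$ and $\hat X=\Gamma_v\bs(G_1\times G_2)$. We need the following case of \cite[Thm.~1.5]{EL}, in which $G_1$ is regarded as a real algebraic group.\footnote{In \cite[\S3.2]{STS} the conclusion is recorded on $X$ instead of $\hat X$. The proof of Proposition~\ref{prop:components} applies equally to that form, with $\Gamma$ in place of $\Gamma_v$.}

\begin{thm}[Einsiedler--Lindenstrauss]\label{thm:EL}
Let $\hat\mu$ be an $A$-invariant probability measure on $\hat X$ with the following properties.
\begin{enumerate}
\item Almost every $A$-ergodic component has positive entropy.
\item For every Borel set $B$ and almost every $x\in B$, the set $\{h\in G_2:xh\in B\}$ is unbounded.
\item Almost every $x$ has finite stabilizer in $M\times G_2$.
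\end{enumerate}
Then $\hat\mu$ is an average of homogeneous measures $\nu$. Each $\nu$ is the invariant probability measure on an orbit of a closed subgroup $L<G_1\times G_2$. The group $L$ contains $A$ and a finite-index subgroup of a semisimple algebraic subgroup of $G_1$ of real rank one.
\end{thm}

By strong approximation $\hat X=\Gamma\bs(G\times K_v)$. Let $\hat\mu$ be the probability measure given by the product of our limit $\mu$ and Haar measure on $K_v$. It is $A$-invariant and has $\mu$ as a factor, so (1) follows from Corollary~\ref{cor:entropy}.

Suppose (2) fails. Then there are compact sets $B\subset\hat X$ and $\Theta\subset G_v$, with $\hat\mu(B)>0$, such that every $h\in G_v$ with $Bh\cap B\ne\emptyset$ lies in $\Theta$. By Fubini's theorem, $E=\{g\in G:\Gamma_v(g,k)\in B\}$ has positive measure for some $k\in K_v$. For $\gamma\in\Gamma_v$ we have $\Gamma_v(\gamma g,k)\cdot k^{-1}\gamma k=\Gamma_v(g,k)$, the last factor on the left being taken in $G_v$. Hence $\Gamma_v\cap EE^{-1}\subset k\Theta k^{-1}$, which contradicts Proposition~\ref{prop:rec}.

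For (3), the stabilizer of $\Gamma_v(g,k)$ is isomorphic to $\Gamma_v\cap g_1Mg_1^{-1}$. If this group contains some $\gamma\ne\pm1$, then $g_10$ and $g_1\infty$ are the two fixed points of $\gamma$. This confines $g$ to countably many cosets of $AMG'$, which are null by \eqref{eq:torus}.

So Theorem~\ref{thm:EL} applies. Call a circle $C$ \emph{rational} if $D\cap W_C$ spans $W_C$ over $\R$. There are countably many rational circles, and $\GF$ permutes them.

\begin{prop}\label{prop:components}
Let $\nu$ be as in Theorem~\ref{thm:EL}, and suppose it is not $G_1$-invariant. Then $G_1=\SL_2(\CC)$, and $\nu$ is carried by the image of $Z_C\times G_v$ for a rational circle $C$.
\end{prop}

\begin{proof}
Write the orbit as $\Gamma_vgL=\Gamma_vL'g$, where $L'=gLg^{-1}$. Then $\Gamma_v\cap L'$ is a lattice in $L'$. The algebra $\mathfrak{sl}_2(\R)$ has no proper non-zero semisimple subalgebra. The proper non-compact ones in $\mathfrak{sl}_2(\CC)$ are the conjugates of $\mathfrak{sl}_2(\R)$, and they are maximal subalgebras. Hence $G_1=\SL_2(\CC)$, and the identity component of $L'\cap G_1$ is $H_C$ for some circle $C$.

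Since $L'$ normalizes $H_C$, its projection to $G_1$ preserves $C$. Since $g_1Ag_1^{-1}\subset H_C$, the points $g_10$ and $g_1\infty$ lie on $C$. Thus $L'g\subset Z_C\times G_v$.

To see that $C$ is rational, let $\pi\in W_C$ be an idempotent of rank one, and put $b=2\pi+\frac12(1-\pi)\in H_C$. Apply Poincar\'e recurrence for $b$ to shrinking neighbourhoods of the identity coset in $(\Gamma_v\cap L')\bs L'$. This gives $n_k\to\infty$ and $o_k,o_k'\to1$ in $L'$ with $\gamma_k=o_kb^{n_k}o_k'\in\Gamma_v$. For large $k$ the first coordinates of $o_k$ and $o_k'$ lie in $H_C$, so $\gamma_k\in D\cap W_C$. Therefore $\pi=\lim2^{-n_k}\gamma_k$ lies in the real span of $D\cap W_C$. The idempotents of rank one span $W_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}, assuming Theorem~\ref{thm:main2}]
Let $Z$ be the union of the sets $Z_C$ over all rational circles, or the empty set if $G_1=\SL_2(\R)$. It is $\GF$-invariant, and it is $\mu$-null by Theorem~\ref{thm:main2} and \eqref{eq:ZC}. So the image of $Z\times G_v$ is $\hat\mu$-null. By Proposition~\ref{prop:components} almost every $\nu$ is $G_1$-invariant, and hence so is $\mu$.

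The lift of $\mu$ to $G_1\times G'$ is then the product of Haar measure on $G_1$ with a Radon measure on $G'$. The latter is left invariant under the dense projection of $\Gamma$, so it is a Haar measure too. Thus $\mu$ is the $G$-invariant probability measure, and $\bar\mu=\dvol$.
\end{proof}

\section{Stabilizers of circles}\label{sec:stab}

In this section and the next, $G_1=\SL_2(\CC)$ and $v$ is any place in $\calP$.

\begin{lem}\label{lem:stab}
For every circle $C$, the group $\{\gamma\in\Gamma_v:\gamma C=C\}$ is bounded in $G_v$.
\end{lem}

\begin{proof}
The embedding $F\subset\CC$ is not real, so $F_0=F\cap\R$ is a proper subfield of $F$. The prime under $v$ splits completely in $F$, so there is a place $v'\ne v$ with $\abs x_v=\abs x_{v'}$ for all $x\in F_0$.

By Section~\ref{sec:circles} it suffices to show that $\Gamma_v\cap W$ is bounded at $v$ for $W=W_C$ and for $W=iW_C$. Choose a maximal $\R$-independent subset of $D\cap W$. Since $W\cap iW=0$, it is $\CC$-independent, so it extends to an $F$-basis of $D$. This is also a $\CC$-basis of $M_2(\CC)$. In this basis the coordinates of any element of $D\cap W$ lie both in $F$ and in $\R$, hence in $F_0$.

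The coordinates of the elements of $\Gamma_v\cap W$ are bounded at $v'$, because $\Gamma_v\subset K_{v'}$. They are therefore bounded at $v$.
\end{proof}

\section{Non-concentration on homogeneous submanifolds}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By \eqref{eq:ZC} we must show that $\mu(Z_C)=0$ for every circle $C$. A circle $C'\ne C$ meets $C$ in at most two points. So the pair $(g_10,g_1\infty)$ takes at most two values on $Z_C\cap Z_{C'}$, and this set lies in two cosets of $AMG'$. It is null by \eqref{eq:torus}. As $\Gamma_v$ is countable, the set
$$E=Z_C\smallsetminus\bigcup_{\gamma\in\Gamma_v,\ \gamma C\ne C}Z_{\gamma C}$$
differs from $Z_C$ by a null set.

If $\gamma\in\Gamma_v$ and both $g$ and $\gamma g$ lie in $E$, then $\gamma g\in E\cap Z_{\gamma C}$, which forces $\gamma C=C$. By Lemma~\ref{lem:stab}, $\Gamma_v\cap EE^{-1}$ is bounded in $G_v$. Proposition~\ref{prop:rec} gives $\mu(E)=0$.
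\end{proof}

\appendix
\section{Three known facts}

\subsection{The microlocal lift}
This is the construction of \cite{SV1}, carried out in the factor $G_1$ alone. We recall it because the statement there assumes that the whole spectral parameter is non-degenerate.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Let $\mathfrak g_1=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition for $K_1=K\cap G_1$, chosen so that $A\subset\exp\mathfrak p$. Let $\beta$ be the Killing form. Let $\Sigma=K_1/M$ be the unit sphere of $\mathfrak p$ with its invariant probability measure, and let $\xi\in\Sigma$ generate $A$.

For large $j$, the function $g\mapsto\langle g\psi_j,\psi_j\rangle$ on $G_1$ is the spherical function of an irreducible unitary principal series, with parameter $t_j\to\infty$. The compact picture \cite[Ch.~VII]{Kn} gives an equivariant isometry $I_j$ from $L^2(\Sigma)$ onto the closed span of $G_1\psi_j$, such that $I_j1=\psi_j$ and
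\begin{equation}\label{eq:compact}
ZI_jf=it_jI_j(p_Zf)+O_{Z,f}(1)\quad\text{in }L^2(X)
\end{equation}
for $Z\in\mathfrak g_1$ and $f\in C^\infty(\Sigma)$. Here $p_Z=\beta(Z,\cdot)$. Every unit vector in the image of $I_j$ is a Hecke eigenfunction.

Along a subsequence, $m(u;f,f')=\lim_j\langle uI_jf,I_jf'\rangle$ exists for all $u\in C_c^\infty(X)$ and $f,f'\in C^\infty(\Sigma)$. It is bounded by $\norm u_\infty\norm f_2\norm{f'}_2$. Divide the identity $\int_XZ(u\,I_jf\,\overline{I_jf'})=0$ by $t_j$ and use \eqref{eq:compact}. This gives $m(u;p_Zf,f')=m(u;f,p_Zf')$, so by Stone--Weierstrass
\begin{equation}\label{eq:mult}
m(u;f,f)=m(u;\abs f^2,1).
\end{equation}

Let $Z_k$ and $Z_k^*$ be $\beta$-dual bases. The Casimir operator $\omega=\sum Z_kZ_k^*$ is symmetric and acts by a real scalar on the image of $I_j$, so $\langle[\omega,u]I_jf,I_jf\rangle=0$. Since $[\omega,u]=(\omega u)+2\sum(Z_ku)Z_k^*$, dividing by $t_j$ gives
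\begin{equation}\label{eq:casimir}
\sum_km(Z_ku;p_{Z_k^*}f,f)=0.
\end{equation}

Choose smooth unit vectors $f_n$ whose supports shrink to $\xi$. Each $m(\cdot\,;f_n,f_n)$ is a Hecke limit, and by a diagonal argument so is a subsequential limit $\mu$ of these measures. In the limit \eqref{eq:casimir} reads $\int\xi u\,d\mu=0$, so $\mu$ is $A$-invariant. If $u$ is $K$-invariant, the functional $f\mapsto m(u;f,1)$ is $K_1$-invariant, so it equals $m(u;1,1)\int_\Sigma f$. By \eqref{eq:mult}, $\int u\,d\mu=m(u;1,1)=\int u\,d\bar\mu$.
\end{proof}

\subsection{From tubes to entropy}\label{app:entropy}
To allow for non-compact $X$ we use Ma\~n\'e's partition by return times \cite{Ma}.

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Put $a=\diag(2,\frac12)\in A$. If the claim fails for $\mu$, its normalized restriction $\nu$ to some invariant set has $h_\nu(a)=0$. The bound of Proposition~\ref{prop:tube} holds for $\nu$, with a larger constant.

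Choose a compact set $P\subset X$ with $\nu(P)>0$ and a bounded neighbourhood $O$ of $1\in G$ such that, for each $x\in P$, the map $b\mapsto xb$ is injective on $O$ and $P\subset xO$. For $x\in P$ let $\rho(x)$ be the larger of its first return times to $P$ under $a$ and $a^{-1}$. By Kac's lemma $\int_P\rho\,d\nu\le2$. Cut each set $\{\rho=n\}$ into $e^{O(n)}$ pieces, so small that any two points of one piece have the form $x$, $xb$ with $a^{-k}ba^k\in O$ for $\abs k\le n$. Together with $X\smallsetminus P$ these pieces form a partition $\alpha$. It has finite entropy because $\rho$ is integrable.

Let $x\in P$ and $xb$, with $b\in O$, lie in the same atom of $\alpha_N=\bigvee_{\abs k\le N}\alpha a^k$. Suppose that $\abs k\le N$, $xa^k\in P$ and $a^{-k}ba^k\in O$. Then $xa^k$ and $xba^k$ lie in one piece. By injectivity, the conjugates of $b$ stay in $O$ up to and including the next return in either direction. By induction $a^{-k}ba^k\in O$ for all $\abs k\le N$, so the off-diagonal entries of $b_1$ are $O(4^{-N})$.

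Every atom of $\alpha_N$ in $P$ therefore has measure $O(4^{-\delta N})$. The entropy of $\alpha_N$ is thus at least $\nu(P)\delta N\log4-O(1)$. Hence $h_\nu(a)>0$, a contradiction.
\end{proof}

\subsection{Non-escape of mass}
As in \cite{So}, we use the Hecke relations at many primes and argue at an extremal height. We work on the trees instead of with Fourier coefficients, which treats all fields and levels at once.

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
If $D$ is a division algebra then $X$ is compact, so let $\GG=\SL_2$. For large $j$ the form $\phi=\psi_j$ is cuspidal, since the residual spectrum consists of the constants. In particular it is bounded. The implied constants below do not depend on $\phi$.

Let $\mathbb B$ be the upper triangular subgroup. On $X'=\mathbb B(F)\bs\SL_2(\Ade)/\Kf$ consider the usual height $y(g)=\prod_w\norm{(0,1)g_w}_w^{-1}$. By reduction theory, for $z\ge1$ the set $\{y>z\}$ embeds in $X$, has volume proportional to $z^{-2}$, and has relatively compact complement there. Lift $\phi$ to $X'$. Write $\langle\cdot,\cdot\rangle_z$ and $\norm\cdot_z$ for the inner product and norm on $\{y>z\}$, and put $m(z)=\norm\phi_z^2\le1$. We must show that $m(z)\to0$ as $z\to\infty$, uniformly in $\phi$.

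\emph{One place.} Let $v\in\calP$ and $q=q_v$. Among the vertices at distance two from a vertex of height $y$, one has height $qy$, $q-1$ have height $y$, and $q^2$ have height $y/q$. Split $q^{-1}T_{v,1}=U_++U_0+U_-$ accordingly. On $L^2(X')$ the tree gives
$$U_+^*=U_-,\qquad U_-U_+=1,\qquad U_-U_0=(1-1/q)U_-,\qquad\norm{U_0}\le1.$$
Operators at different places commute. With $t$ as in the proof of Lemma~\ref{lem:large}, we have $(U_--t)\phi=(1-1/q-U_0-U_+)\phi$. Taking norms, and applying $U_-$, we obtain
$$\norm{U_-\phi-t\phi}_{z'}\le3\norm\phi_{z'}\quad(z'\ge1),\qquad\phi=tU_-\phi-U_-^2\phi.$$
Hence, given $z\ge1$, there is an operator $V_v=cU_-^k$ with $k\in\{1,2\}$ and $\abs c\le1$ such that
\begin{equation}\label{eq:V}
\langle V_v\phi,\phi\rangle_z\ge m(z)/5,\qquad\norm{V_v\phi}_{z'}\le29\norm\phi_{z'}\quad(z'\ge1).
\end{equation}
Indeed, up to a phase, take $U_-/t$ if $\abs t\ge4$, and one of $U_-$, $U_-^2$ otherwise.

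\emph{Many places.} Let $z$ be large and $Q=z^{1/3}$. Choose $N\gg Q/\log Q$ places in $\calP(Q)$ with the same $k$. Put $z_-=z(2Q)^{-k}\ge1$, $z_+=zQ^k$ and $f=1_{y>z}\phi$. Each $V_v^*f$ is supported in $\{y>z_-\}$ and has squared norm at most $m(z)$. Also $V_vf=1_{y>zq_v^k}V_v\phi$. So for $v\ne w$, by \eqref{eq:V},
$$\abs{\langle V_v^*f,V_w^*f\rangle}=\abs{\langle V_wf,V_vf\rangle}\ll m(z_+).$$
Applying Cauchy--Schwarz to $Nm(z)/5\le\langle\phi,\sum_vV_v^*f\rangle$ gives
\begin{equation}\label{eq:convex}
m(z)^2\ll m(z_-)\big(m(z)/N+m(z_+)\big).
\end{equation}

\emph{The extremal height.} Put $\kappa(z)=z^{1/4}e^{-\sqrt{\log z}}$. The function $\kappa m$ is continuous on $[1,\infty)$, and it tends to $0$ because $\phi$ is bounded. Unless it vanishes identically, it attains a positive maximum at some $z$. If this $z$ is large, \eqref{eq:convex} gives
$$1\ll\frac{\kappa(z)}{N\kappa(z_-)}+\frac{\kappa(z)^2}{\kappa(z_-)\kappa(z_+)}\ll\frac{\log Q}{Q^{1/2}}+e^{-\eta\sqrt{\log z}},$$
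where $\eta=2-\sqrt{1-k/3}-\sqrt{1+k/3}>0$. So $z\ll1$, and the maximum is $O(1)$. Thus $m(z')\ll1/\kappa(z')$ for all $z'\ge1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bourgain and E.~Lindenstrauss, \emph{Entropy of quantum limits}, Comm. Math. Phys. \textbf{233} (2003), 153--171.

\bibitem{dFST} A.~de~Faveri and Z.~Shem-Tov, \emph{Mass equidistribution for lifts on hyperbolic $4$-manifolds}, arXiv:2603.01817.

\bibitem{EL} M.~Einsiedler and E.~Lindenstrauss, \emph{On measures invariant under diagonalizable actions: the rank-one case and the general low-entropy method}, J. Mod. Dyn. \textbf{2} (2008), 83--128.

\bibitem{IS} H.~Iwaniec and P.~Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995), 301--320.

\bibitem{Kn} A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

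\bibitem{L01} E.~Lindenstrauss, \emph{On quantum unique ergodicity for $\Gamma\bs\HH\times\HH$}, Int. Math. Res. Not. (2001), no.~17, 913--933.

\bibitem{L06} E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. \textbf{163} (2006), 165--219.

\bibitem{Ma} R.~Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 95--102.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{RS} Z.~Rudnick and P.~Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{STS} Z.~Shem-Tov and L.~Silberman, \emph{Arithmetic quantum unique ergodicity for products of hyperbolic $2$- and $3$-spaces}, arXiv:2206.05955.

\bibitem{STS4} Z.~Shem-Tov and L.~Silberman, \emph{Homogeneity of arithmetic quantum limits for hyperbolic $4$-manifolds}, arXiv:2402.18218.

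\bibitem{SV1} L.~Silberman and A.~Venkatesh, \emph{On quantum unique ergodicity for locally symmetric spaces}, Geom. Funct. Anal. \textbf{17} (2007), 960--998.

\bibitem{SV2} L.~Silberman and A.~Venkatesh, \emph{Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras}, arXiv:1606.02267.

\bibitem{So} K.~Soundararajan, \emph{Quantum unique ergodicity for $\SL_2(\Z)\bs\HH$}, Ann. of Math. \textbf{172} (2010), 1529--1538.

\bibitem{Za} A.~Zaman, \emph{Escape of mass on Hilbert modular varieties}, M.Sc. thesis, University of British Columbia, 2012.

\end{thebibliography}

\end{document}
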